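\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title{Chains of anisotropic circles and the mixed Littlewood problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mixed Littlewood problem for Laurent series over a finite field of characteristic two, and for complex numbers over an imaginary quadratic field. Given a finite set $S$ of primes (non-split, in the second case), we construct $\delta>0$ and $z$ such that
$$
\inf_{N\neq0}\ |N|\cdot\max\{|N|_S,|N|^{-\delta}\}\cdot\|Nz\|>0.
$$
These $z$ form a set of Hausdorff dimension at least $1/2-O(\delta)$ in the first case and $1-O(\delta)$ in the second. The construction follows a chain of circles without rational points, whose equations are controlled by strong approximation in two quaternion algebras. A counterexample to the $t$-adic Littlewood conjecture in characteristic two would need $\delta=1$, which we do not reach.
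\end{abstract}
\maketitle

\section*{Introduction}

The $p$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} asserts that every real number $z$ satisfies
$$
\inf_{N\neq0}\ |N|\cdot|N|_p\cdot\|Nz\|=0,
$$
where $\|\cdot\|$ is the distance to the nearest integer. Einsiedler and Kleinbock \cite{EK} proved that the exceptions have Hausdorff dimension zero, and that there are none if a second prime is included in the product. The question also makes sense with the integers replaced by $k[t]$, for a finite field $k$, or by the integers of an imaginary quadratic field.

Over $k[t]$ the conjecture is false in odd characteristic. The first counterexample, in characteristic three, is due to Adiceam, Nesharim, and Lunnon \cite{ANL}. Further characteristics were treated in \cite{GR} and \cite{AB}, and all odd ones by Lai and Sprang \cite{LS}. Their argument needs a non-square in $k$, and characteristic two remains open (cf.\ \cite{Ho}).

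Two kinds of weakened counterexample are available from Cantor set constructions. One may insert logarithmic factors into the product, as in \cite{BV}. Or one may fix weights $i+j=1$ and ask that
\begin{equation}\label{eqn:weights}
\max\left\{|N|_p^{1/i},\|Nz\|^{1/j}\right\}\geq c/|N|\quad\text{for all }N\neq0.
\end{equation}
Badziahin, Levesley, and Velani \cite{BLV} showed that any two such conditions can be met together. A counterexample to the conjecture meets all of them with a single constant $c$. In between lies the condition
\begin{equation}\label{eqn:trunc}
\inf_{N\neq0}\ |N|\cdot\max\{|N|_p,|N|^{-\delta}\}\cdot\|Nz\|>0,\tag{\dag}
\end{equation}
which gives \eqref{eqn:weights}, with a single constant, for the whole interval of weights $0<i\leq\delta<1$. For $\delta=0$ it says that $z$ is badly approximable, and for $\delta=1$ that $z$ is a counterexample. Once $\delta>0$, the number of constraints on each digit of $z$ grows without bound, just as it does for $\delta=1$.

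The objective of this paper is to satisfy \eqref{eqn:trunc} with some $\delta>0$, in characteristic two and over every imaginary quadratic field, for any finite number of primes at once. Write $|N|_S$ for the product of the absolute values attached to the primes in $S$. We prove the following.
\begin{itemize}
\item{\textbf{(Theorem \ref{thm:main})}}
Fix a nonzero rational integer $M$, or a nonzero square $M\in k[t]$. There are $c,\delta>0$ and $z$ such that $|q|\cdot\|qmz\|\geq c$ whenever $q\neq0$, $|m|\leq|q|^\delta$, and $m$ is a rational integer (respectively a square) dividing a power of $M$.
\item{\textbf{(Corollary \ref{cor:two})}}
Let $k$ be a finite field of characteristic two and $S$ any finite set of primes of $k[t]$. For small $\delta>0$, the Laurent series satisfying \eqref{eqn:trunc} for $|\cdot|_S$ have Hausdorff dimension at least $1/2-O(\delta)$.
\item{\textbf{(Corollary \ref{cor:imag}, Proposition \ref{prop:furst})}}
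Let $S$ be any finite set of inert or ramified primes of an imaginary quadratic field. For small $\delta>0$, the complex numbers satisfying \eqref{eqn:trunc} for $|\cdot|_S$ have Hausdorff dimension at least $1-O(\delta)$. If $S$ has two or more elements, there are no such numbers for $\delta=1$.
\end{itemize}
We know of no example in the literature with $\delta>0$ in either setting. Our $\delta$ is small, so these results fall short of deciding the conjecture for a single prime.

The basic tool is a circle without rational points. Bosma and Gruenewald \cite{BG} found such circles consisting of badly approximable numbers over $\mbb{Q}(i)$. Hines \cite{Hi} showed that the zeros of any anisotropic indefinite binary Hermitian form over an imaginary quadratic field are badly approximable. In characteristic two the same role is played by Riccati equations, in the spirit of Baum and Sweet \cite{BS}.

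One circle controls $mz$ only for those $m$ that divide the leading coefficient of its form. We therefore use infinitely many circles, each meeting the next in a quadratic irrational, with leading coefficients divisible by higher and higher powers of $M$. Expansion in congruence quotients keeps the cost of each change of circle linear in the exponent, and this is the source of $\delta$. Expansion is used in a similar way to make the denominator of a bounded continued fraction divisible by a given prime in \cite{MS}.

\section*{Binary Hermitian forms over imaginary quadratic fields and in characteristic two}

We treat both settings together, with the notation below. In case I, $d>0$ is square-free. In case II, $k$ is a finite field of characteristic two.
\begin{center}
\begin{tabular}{||c|c|c||}
\hline
&Case I&Case II\\
\hline\hline
$R\subseteq F\subseteq F_\infty$&$\mbb{Z}\subseteq\mbb{Q}\subseteq\mbb{R}$&$k[t^2]\subseteq k(t^2)\subseteq k((t^{-2}))$\\
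\hline
$\mc{O}\subseteq K\subseteq K_\infty$&$\mc{O}_K\subseteq\mbb{Q}(\sqrt{-d})\subseteq\mbb{C}$&$k[t]\subseteq k(t)\subseteq k((t^{-1}))$\\
\hline
$|y|$&usual absolute value&$(\#k)^{\deg y}$\\
\hline
$\bar{y}$&complex conjugate&$y$\\
\hline
$\tau(y)$&$y+\bar{y}$&$dy/dt$\\
\hline
$\omega$&$\sqrt{-d}$&$1$\\
\hline
$h$&$1$&$1/2$\\
\hline
\end{tabular}
\end{center}
In both cases $[K:F]=2$, $K_\infty=K\otimes_FF_\infty$, and a ball of radius $r$ in $F_\infty$ has Haar measure comparable to $r^h$. The map $\tau:K\to F$ is $F$-linear with kernel $F\omega$, and the pairing $\tau(xy)$ is non-degenerate. We also have
$$
y\bar{y}\in F,\quad \bar{\omega}=-\omega,\quad \tau(\bar{y})=\tau(y),\quad \tau(\mc{O})\subseteq R,\quad |\tau(y)|\leq2|y|.
$$
For a field $F'\supseteq F$, we extend $\tau$ and the bar $F'$-linearly to $K\otimes_FF'$. The distance from $z\in K_\infty$ to $\mc{O}$ is written $\|z\|$.

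By a \textit{form} we mean a function
$$
H(p,q)=Ap\bar{p}+\tau(Bp\bar{q})+Cq\bar{q},\quad A,C\in F,\ B\in K,
$$
with $|B|^2>AC$ in case I and $B\neq0$ in case II. It is \textit{integral} if $A,C\in R$ and $B\in\mc{O}$, and \textit{anisotropic} if it has no zero in $K^2\setminus\{0\}$. We call $A=H(1,0)$ its \textit{leading coefficient}, and $Z(H)=\{x\in K_\infty:H(x,1)=0\}$ its \textit{circle}. Put
$$
\rho(H)=\sqrt{|B|^2-AC}\ \text{ in case I},\qquad \rho(H)=|B|\ \text{ in case II}.
$$
A change of variables by $g\in SL_2(\mc{O})$ preserves integrality, anisotropy, and $\rho$. This is standard in case I. In case II it holds because squares have derivative zero, so that $B$ is replaced by $B\det(g)$.

The following Liouville inequality is uniform over the divisors of the leading coefficient.

\begin{lemma}\label{lemma:liouville}
Let $H$ be integral and anisotropic, let $x\in Z(H)$, and let $m\in R$ divide $A$. If $q\in\mc{O}$ and $|q|^2\geq|A|$, then
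$$
|q|\cdot\|qmx\|\geq\frac{1}{1+2\rho(H)}.
$$
\end{lemma}
\begin{proof}
Anisotropy gives $A\neq0$, so $q\neq0$. Let $p\in\mc{O}$ and $r=p-qmx$. The number
$$
mH(p/m,q)=(A/m)p\bar{p}+\tau(Bp\bar{q})+mCq\bar{q}
$$
is a nonzero element of $R$. Expanding around the zero $(qx,q)$ of $H$ shows that it equals
$$
(A/m)r\bar{r}+\tau(B^*r\bar{q}),
$$
where $B^*=A\bar{x}+B$ in case I and $B^*=B$ in case II. In case I we have $|B^*|^2=AH(x,1)+|B|^2-AC$, so $|B^*|=\rho(H)$ in both cases. With $y=|q||r|$ we obtain $1\leq y^2+2\rho(H)y$. Hence either $y\geq1$ or $1\leq(1+2\rho(H))y$.
\end{proof}

\section*{Two anisotropic circles through a quadratic irrational}

From now on we fix $M\in R$, neither zero nor a unit, so that $|M|\geq2$. The letter $\pi$ always denotes a prime of $R$ dividing $M$. We write $R_\pi\subseteq F_\pi$ for the completions and $\mc{O}_\pi=\mc{O}\otimes_RR_\pi$. Implied constants, and the constants $C_1,C_2,\ldots\geq1$, depend only on $K$, $M$, and the choices made in this section.

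We choose $f(x)=x^2+f_1x-f_0\in R[x]$ as follows.
\begin{itemize}
\item{(Case I)}
Let $\ell\nmid M$ be an odd prime, inert in $K$. Take $f_1=1$, and let $f_0$ be a positive multiple of $M$ such that $\ell$ divides $1+4f_0$ exactly once.
\item{(Case II)}
Let $P\nmid M$ be a prime of $\mc{O}$. Take $f_0\in MR$ such that $x^2+x+f_0$ is irreducible modulo $P$. This is possible because $MR$ maps onto the perfect field $\mc{O}/P$. Then take $f_1\in R$ with $f_1\equiv1\bmod MP$ and $|f_1|>|f_0|$.
\end{itemize}
The polynomial $f$ is irreducible over $K$ and has two distinct roots in $F_\infty$. Since $f\equiv x(x+1)\bmod M$, it also has two roots in each $R_\pi$, and their difference is a unit.

Let $L=F(\theta)$ with $f(\theta)=0$, and fix embeddings of $L$ into $F_\infty$ and into each $F_\pi$. The nontrivial automorphism of $K(\theta)=K\otimes_FL$ over $K$ is written $y\mapsto y'$. We use the coordinates
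$$
X=p-\theta q,\quad Y=p-\theta'q.
$$
The map $(p,q)\mapsto X$ identifies $K^2$ with $K(\theta)$ and $\mc{O}^2$ with $\mc{O}[\theta]$, and on $K^2$ we have $Y=X'$. The change of coordinates lies in $GL_2(R_\pi)$, so integrality and congruences at $\pi$ can be read in either system. Displayed matrices refer to $(X,Y)$.

Define
$$
\mu_0=1,\ \mu_1=1+\frac{\ell\omega}{\theta-\theta'}\ \text{ in case I},\qquad \mu_0=P,\ \mu_1=PU\ \text{ in case II},
$$
where $U$ is a prime of $\mc{O}$ not dividing $P$. In both cases $\mu_0,\mu_1$ is a basis of $K(\theta)$ over $L$, with $\mu_j'=\bar{\mu}_j$ and $\mu_j\bar{\mu}_j\in F^\times$. Put
$$
H_j(p,q)=\tau(\mu_jX\overline{Y}),\quad j=0,1.
$$

\begin{lemma}\label{lemma:forms}
$H_0$ and $H_1$ are integral anisotropic forms, and $\theta\in Z(H_0)\cap Z(H_1)$.
\end{lemma}
\begin{proof}
Both vanish where $X=0$. In case I, the coefficients of $H_j$ are $(A,B,C)=(2,1+j\ell\omega,-2f_0)$, and
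$$
2H_j(p,q)=|2p+\overline{B}q|^2-(1+4f_0+j\ell^2d)|q|^2.
$$
The integer in parentheses has $\ell$-adic valuation one, while norms from $K^\times$ have even valuation. So $H_j$ is anisotropic.

In case II, we have $XY=p^2+f_1pq+f_0q^2$ and $(A,B,C)=(\tau(\mu_j),f_1\mu_j,f_0\tau(\mu_j))$. For $(p,q)\neq0$ the valuation of $XY$ at $P$ is even, since $f$ is irreducible modulo $P$. Hence $\mu_jXY$ is not a square, and its derivative is nonzero.
\end{proof}

Next we describe symmetries of these forms. Put $\kappa_j=\omega\bar{\mu}_j$, so that $\kappa_j'=\omega\mu_j$ and $\kappa_j\kappa_j'\in F^\times$. The matrices
\begin{equation}\label{eqn:quat}
g=\begin{pmatrix}\alpha&\beta\kappa_j\\ \beta'\kappa_j'&\alpha'\end{pmatrix},\quad\alpha,\beta\in L,
\end{equation}
define $K$-linear maps $X\mapsto\alpha X+\beta\kappa_jX'$ of $K^2$. They form a quaternion algebra $D_j$ over $F$, whose reduced norm is the determinant. Over $F_\infty$ or $F_\pi$ this algebra splits, and consists of the matrices \eqref{eqn:quat} with $\alpha,\alpha',\beta,\beta'$ independent elements of the local field.

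\begin{lemma}\label{lemma:quat}
We have $H_j\circ g=\det(g)H_j$ for $g\in D_j$, and $D_j$ is a division algebra.
\end{lemma}
\begin{proof}
Drop the index $j$ and let $(X_1,Y_1)$ be the image of $(X,Y)$. Since $\overline{\kappa'}=-\kappa$,
$$
\mu X_1\overline{Y_1}=\alpha\alpha'\mu X\overline{Y}+\mu\kappa\left(\alpha'\beta Y\overline{Y}-\alpha\beta'X\overline{X}\right)-\beta\beta'\mu\kappa^2Y\overline{X}.
$$
The middle term lies in $L\omega$, so $\tau$ kills it. The conjugate of $\mu\kappa^2Y\overline{X}$ is $\kappa\kappa'\mu X\overline{Y}$. Applying $\tau$ therefore gives $(\alpha\alpha'-\beta\beta'\kappa\kappa')H_j$. A nonzero $g$ of determinant zero would have isotropic image, contrary to Lemma \ref{lemma:forms}.
\end{proof}

Let $\mc{R}_j$ be the order of elements of $D_j$ mapping $\mc{O}^2$ into itself, and let $\Gamma_j\subseteq SL_2(\mc{O})$ be its group of elements of determinant one. Let $\Gamma_{j,\pi}$ be the corresponding group for $\mc{R}_j\otimes R_\pi$. It consists of the local matrices \eqref{eqn:quat} with determinant one and entries in $\mc{O}_\pi$.

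By Dirichlet's unit theorem, there is $\varepsilon\in R[\theta]$ with $\varepsilon\varepsilon'=1$ and $|\varepsilon|\leq1/|M|$. It gives a common element
$$
\eta=\begin{pmatrix}\varepsilon&0\\0&\varepsilon^{-1}\end{pmatrix}\in\Gamma_0\cap\Gamma_1.
$$

\section*{Changing circles via strong approximation}

We use the following known facts.

\begin{theorem}\label{thm:known}
Let $D$ be a quaternion division algebra over $F$ that splits over $F_\infty$. Let $\mc{R}$ be an $R$-order in $D$, and let $\Gamma$ be its group of elements of reduced norm one.
\begin{enumerate}
\item $\Gamma$ is a cocompact lattice in $SL_2(F_\infty)$. In particular, it is finitely generated.
\item $\Gamma$ is dense in the product over $\pi\mid M$ of the norm one groups of $\mc{R}\otimes R_\pi$.
\item With respect to a fixed finite generating set, the Cayley graphs of the images of $\Gamma$ in $(\mc{R}/M^s\mc{R})^\times$, $s\geq1$, are a family of expanders.
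\end{enumerate}
\end{theorem}
Part (1) is the compactness criterion for division algebras and part (2) is strong approximation; see \cite{Vi}, \cite{Vo}. Part (3) is property $(\tau)$ for congruence subgroups. Through the Jacquet--Langlands correspondence \cite{JL}, it follows from Selberg's eigenvalue bound \cite{Se} in case I and from Drinfeld's theorem \cite{Dr} in case II; see \cite{Lu}, \cite{Mo}.

We let matrices act on the coordinate $w=X/Y\in P^1(K_\infty)$. The point $\theta$ becomes $w=0$, and $\eta$ acts by $w\mapsto\varepsilon^2w$. Write $|g|$ for the largest absolute value of an entry of $g$, and put
$$
\mbb{D}=\{|w|\leq1\},\quad\mbb{D}_0=\{|w|\leq1/4\},\quad\Sigma=\{g\in SL_2(K_\infty):g\mbb{D}\subseteq\mbb{D}_0\}.
$$
Then $\Sigma$ is a semigroup containing $\eta$.

Suppose $g=(g_{il})\in\Sigma$. As $g$ has no pole in $\mbb{D}$, we have $|g_{21}|<|g_{22}|$. Evaluating at $0$ and $1$ gives $|g_{12}|\leq\frac14|g_{22}|$ and $|g_{11}|\leq\frac34|g_{22}|$. Hence $|g|=|g_{22}|\geq1$. On $\mbb{D}_0$, the quantity $|g_{21}w+g_{22}|$ lies between $\frac34|g|$ and $\frac54|g|$, so
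\begin{equation}\label{eqn:distortion}
\frac{|w_1-w_2|}{2|g|^2}\leq|gw_1-gw_2|\leq\frac{2|w_1-w_2|}{|g|^2},\quad w_1,w_2\in\mbb{D}_0.
\end{equation}

Our first lemma finds a small element of $\Sigma$ in every congruence class.

\begin{lemma}\label{lemma:lift}
There is $C_1$ such that, for any $j\in\{0,1\}$, $s\geq1$, and $u_\pi\in\Gamma_{j,\pi}$, some $\gamma\in\Gamma_j\cap\Sigma$ satisfies
$$
\gamma\equiv u_\pi\bmod M^s\mc{O}_\pi\ \text{ for all }\pi,\qquad|\gamma|\leq e^{C_1s}.
$$
\end{lemma}
\begin{proof}
The groups in Theorem \ref{thm:known}(3) have order $e^{O(s)}$, and expanders have logarithmic diameter. Together with part (2), this shows that each class contains a word of length $O(s)$ in the generators. This proves the lemma apart from the condition $\gamma\in\Sigma$.

We can also require that the diagonal entries be nonzero. Choose $e_1,e_2\geq1$ such that $M^{e_1}\kappa_j$ lies in $\mc{O}_\pi\setminus M^{e_2}\mc{O}_\pi$ for every $\pi$. Lift
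$$
\begin{pmatrix}1&M^{s+e_1}\kappa_j\\0&1\end{pmatrix}
$$
modulo $M^{s+e_2}$ to $\gamma^*\in\Gamma_j$ with $|\gamma^*|=e^{O(s)}$. Then $\gamma^*\equiv1\bmod M^s$, and its off-diagonal entries are nonzero. If a lift has $\alpha=0$ in \eqref{eqn:quat}, its product with $\gamma^*$ is a lift with $\alpha\neq0$.

Now let $n=n_0s$, with $n_0$ to be chosen. Let $g$, written as in \eqref{eqn:quat}, be such a lift of $\eta^{-n}u_\pi\eta^{-n}$. The bound $|g|=e^{O(s)}$ does not depend on $n_0$. The entries of $g$ lie in $(\theta-\theta')^{-1}\mc{O}[\theta]$, so $(\theta-\theta')^2\alpha\alpha'$ is a nonzero element of $\mc{O}$. Hence $|\alpha'|\geq e^{-O(s)}$. Put
$$
\gamma=\eta^ng\eta^n=\begin{pmatrix}\varepsilon^{2n}\alpha&\beta\kappa_j\\ \beta'\kappa_j'&\varepsilon^{-2n}\alpha'\end{pmatrix}.
$$
For a sufficiently large constant $n_0$, the lower right entry is at least nine times each of the others in absolute value. Then $|\gamma w|\leq2/8$ on $\mbb{D}$, and $\gamma$ has all the required properties.
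\end{proof}

The next lemma picks out the class that makes one form highly divisible while leaving the other unchanged. Fix $s_0\geq1$, to be specified in its proof. Call $v\in\mc{O}^2$ \textit{admissible} if $Y(v)\in\mc{O}_\pi^\times$ for every $\pi$, and $M^{s_0}$ divides both $H_0(v)$ and $H_1(v)$.

\begin{lemma}\label{lemma:steer}
Let $v$ be admissible and $j\in\{0,1\}$. There are $u_\pi\in\Gamma_{j,\pi}$ with the following property. If $s\geq s_0$, $g\in\Gamma_j$, and $g^{-1}\equiv u_\pi\bmod M^s\mc{O}_\pi$ for all $\pi$, then $g^{-1}v$ is admissible and $M^s$ divides $H_{1-j}(g^{-1}v)$.
\end{lemma}
\begin{proof}
We have $\tau(\mu_j\kappa_j)=0$. Since $\mu_0,\mu_1$ is a basis and the pairing is non-degenerate, the element $\lambda_j=\tau(\mu_{1-j}\kappa_j)\in L$ is nonzero. Choose $s_0$ so that $M^{s_0}\kappa_j/\lambda_j\in\mc{O}_\pi$ for both $j$ and all $\pi$. With $Y=Y(v)$, put
$$
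u_\pi=\begin{pmatrix}1&\beta\kappa_j\\0&1\end{pmatrix},\qquad\beta=-\frac{H_{1-j}(v)}{\lambda_jY\overline{Y}}\in F_\pi.
$$
Then $u_\pi\in\Gamma_{j,\pi}$, $Y(u_\pi v)=Y$, and
$$
H_{1-j}(u_\pi v)=H_{1-j}(v)+\beta\lambda_jY\overline{Y}=0.
$$
As $g^{-1}v\equiv u_\pi v\bmod M^s\mc{O}_\pi$, the coordinate $Y(g^{-1}v)$ is a unit and $M^s$ divides $H_{1-j}(g^{-1}v)$. Finally, $H_j(g^{-1}v)=H_j(v)$ by Lemma \ref{lemma:quat}.
\end{proof}

To bound the Hausdorff dimension we also need many elements of $\Gamma_j\cap\Sigma$ spread along the circle.

\begin{lemma}\label{lemma:many}
There is $C_2$ such that, for $j\in\{0,1\}$ and real $V\geq C_2$, there is a finite set $\mc{A}\subseteq\Gamma_j\cap\Sigma$ with $\#\mc{A}\geq V^h/C_2$ and $|a|^2\leq C_2V$ for all $a\in\mc{A}$. Moreover, for $0<\nu<h$,
$$
\frac{1}{(\#\mc{A})^2}\sum_{\substack{a,b\in\mc{A}\\a\neq b}}\operatorname{dist}(a\mbb{D},b\mbb{D})^{-\nu}
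$$
is bounded independently of $V$.
\end{lemma}
\begin{proof}
Let $\mbb{G}$ be the norm one group of $D_j\otimes F_\infty$. By Theorem \ref{thm:known}(1), $\mbb{G}=\Gamma_j\Omega$ with $\Omega$ compact. Lemma \ref{lemma:lift}, applied to a nontrivial unipotent class, gives $b_1\in\Gamma_j\cap\Sigma$ with $b_1(0)\neq0$. Put $b_2=\eta$, so that $b_2(0)=0$.

The maps $o^{-1}$, $o\in\Omega$, are uniformly bi-Lipschitz in the chordal metric. So for each $o$, one of the two points $o^{-1}b_i(0)$ is a definite distance from $\infty$. After replacing $b_i$ by $b_i\eta^n$ for a fixed large $n$, one of the two sets $o^{-1}b_i\mbb{D}$ lies in a bounded disk independent of $o$.

Take $y\in F_\infty$ with $|y|^2\asymp1/V$. For $x\in\kappa_jF_\infty$ with $|x|\leq1/8$, the map $w\mapsto x+y^2w$ is given by an element $m_x\in\mbb{G}$ with $|m_x|^2\ll V$. Write $m_x=\gamma o$ with $\gamma\in\Gamma_j$ and $o\in\Omega$, and choose $i$ as above. Then
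$$
a_x=\gamma b_i=m_xo^{-1}b_i\in\Gamma_j
$$
satisfies $|a_x|^2\ll V$, and maps $\mbb{D}$ into a disk of radius $C/V$ about $x$, for a constant $C$. In particular $a_x\in\Sigma$ when $V$ is large.

Let $x$ run over a maximal $4C/V$-separated set of such points, and let $\mc{A}$ consist of the corresponding $a_x$. There are $\gg V^h$ points, of which $\ll(rV)^h$ lie within distance $r\geq1/V$ of any given one. Also $\operatorname{dist}(a_{x_1}\mbb{D},a_{x_2}\mbb{D})\geq|x_1-x_2|/2$. Summing over dyadic ranges of $|x_1-x_2|$ gives the last assertion.
\end{proof}

\section*{Numbers with many uniformly badly approximable multiples}

Let $\langle M\rangle$ be the set of elements of $R$ dividing some power of $M$, and put $\rho=\max\{\rho(H_0),\rho(H_1)\}$.

\begin{theorem}\label{thm:main}
There are $C,\delta_0>0$, depending only on $K$ and $M$, such that for $0<\delta\leq\delta_0$ the set of $z\in K_\infty$ with
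$$
\liminf_{|q|\to\infty}\ \min_{\substack{m\in\langle M\rangle\\|m|\leq|q|^\delta}}|q|\cdot\|qmz\|\geq\frac{1}{1+2\rho}
$$
has Hausdorff dimension at least $h-C\delta>0$. For these $z$, the infimum over all $q\in\mc{O}\setminus\{0\}$ is positive as well.
\end{theorem}
\begin{proof}
The last statement follows from the first. Indeed such a $z$ is not in $K$, and only finitely many pairs $(q,m)$ have $|q|$ below a given bound.

\textit{Construction.} Indices of $H$ and $\Gamma$ are read modulo two. Let $\Lambda\geq\max\{1,\log C_2\}$ be a parameter; no constant $C_i$ will depend on it. Put
$$
s_n=2^ns_0,\qquad\sigma_n=s_1+\cdots+s_n<2s_n.
$$
Let $\mc{A}_n\subseteq\Gamma_n\cap\Sigma$ be the set from Lemma \ref{lemma:many} for $V=e^{\Lambda s_n}$.

Choose $r\in R$ with $r\equiv\theta\bmod M^{s_0}R_\pi$ for all $\pi$. Then the vector $v_0$ with $(p,q)=(r,1)$ is admissible. Take $|r|$ so large that its $w$-coordinate $(r-\theta)/(r-\theta')$ lies outside $\mbb{D}_0$. Let $G_0\in SL_2(\mc{O})$ be the map $(p,q)\mapsto(q,rq-p)$, which sends $v_0$ to $(1,0)$. Let $\phi(w)$ be the value of $p/q$ at the image under $G_0$ of the point with coordinate $w$. The pole of this M\"obius map is outside $\mbb{D}_0$, so $\phi:\mbb{D}_0\to K_\infty$ is bi-Lipschitz.

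Take any sequence $a_n\in\mc{A}_n$. Suppose the admissible vector $v_{n-1}$ has been defined, and apply Lemma \ref{lemma:steer} to it with $j\equiv n$. By Lemma \ref{lemma:lift} there is $\gamma_n\in\Gamma_n\cap\Sigma$ with $|\gamma_n|\leq e^{C_1s_n}$ such that
$$
g_n=a_n\gamma_n\eta^{s_n}
$$
is congruent to $u_\pi^{-1}$ modulo $M^{s_n}$ for all $\pi$. We fix one such $\gamma_n$ for each choice of $a_1,\ldots,a_n$. Then $v_n=g_n^{-1}v_{n-1}$ is admissible, and
\begin{equation}\label{eqn:div}
M^{s_n}\mid H_{n+1}(v_n).
\end{equation}

Put
$$
G_n=G_0g_1\cdots g_n,\qquad\Pi_n=\prod_{i=1}^n|a_i|^2|\gamma_i|^2|\varepsilon|^{-2s_i}.
$$
Thus $G_nv_n=(1,0)$ and
\begin{equation}\label{eqn:size}
4^{\sigma_n}\leq\Pi_n\leq e^{(\Lambda+C_3)\sigma_n}.
\end{equation}
By \eqref{eqn:distortion}, the map $g_1\cdots g_n$ multiplies distances in $\mbb{D}_0$ by a factor between $8^{-n}/\Pi_n$ and $8^n/\Pi_n$. The nested compact sets $\phi(g_1\cdots g_n\mbb{D}_0)$ therefore shrink to a single point $z$.

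\textit{The chain of circles.} Since $g_{n+1}$ preserves $H_{n+1}$, we may define
$$
Q_n=H_{n+1}\circ G_n^{-1}=H_{n+1}\circ G_{n+1}^{-1}.
$$
This form is integral and anisotropic, with $\rho(Q_n)\leq\rho$. Its leading coefficient $A_n=H_{n+1}(v_n)$ is divisible by $M^{s_n}$, by \eqref{eqn:div}.

Because $\eta$ preserves both forms, $A_n$ is also the value of $H_{n+1}$ at
$$
\eta^{s_n}v_n=\gamma_n^{-1}a_n^{-1}g_{n-1}^{-1}\cdots g_1^{-1}v_0.
$$
The second expression for $Q_n$ shows that $x_n=\phi(g_1\cdots g_{n+1}(0))$ lies on $Z(Q_n)$. Using $|g^{-1}|=|g|$ in $SL_2$, we conclude that for a constant $C_4$ and all $n\geq1$,
$$
|A_n|\leq T_n:=C_4^n|\varepsilon|^{2s_n}\Pi_n,\qquad|z-x_n|\leq C_4^n/\Pi_{n+1}.
$$
The numbers $T_n$ increase to infinity. By \eqref{eqn:size}, there is $C_5\geq C_3$ with
$$
\log T_{n+1}\leq(\Lambda+C_5)\sigma_{n+1}\leq4(\Lambda+C_5)s_n.
$$

Set $\delta=1/(3(\Lambda+C_5))$. Given a large $q$, choose $n$ with $T_n\leq|q|^2<T_{n+1}$. If $m\in\langle M\rangle$ and $|m|\leq|q|^\delta$, then $|m|\leq e^{2s_n/3}<2^{s_n}$. Every prime of $R$ has absolute value at least two, so $m$ divides $M^{s_n}$ and hence $A_n$. Lemma \ref{lemma:liouville} now gives
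\begin{align*}
|q|\cdot\|qmz\|&\geq|q|\cdot\|qmx_n\|-|q|^2|m||z-x_n|\\
&\geq\frac{1}{1+2\rho}-\frac{T_{n+1}|M|^{s_n}C_4^n}{\Pi_{n+1}}
=\frac{1}{1+2\rho}-C_4^{2n+1}\left(|M||\varepsilon|^4\right)^{s_n}.
\end{align*}
The last term tends to zero, since $|M||\varepsilon|^4\leq1/8$ and $s_n$ grows geometrically. So $z$ belongs to the set in the theorem.

\textit{Dimension.} Choose the $a_n\in\mc{A}_n$ independently and uniformly. Let $z$ and $\tilde{z}$ come from two independent choices $(a_n)$ and $(\tilde{a}_n)$. The probability that the sequences agree before index $n$ is at most $C_2^ne^{-h\Lambda\sigma_{n-1}}$. If they first differ at index $n$, then
$$
|z-\tilde{z}|\gg8^{-n}\Pi_{n-1}^{-1}\operatorname{dist}(a_n\mbb{D},\tilde{a}_n\mbb{D}).
$$
For $0<\nu<h$, Lemma \ref{lemma:many} and \eqref{eqn:size} bound the expectation of $|z-\tilde{z}|^{-\nu}$ by a constant multiple of
$$
\sum_{n\geq1}(8C_2)^n\exp\big((\nu(\Lambda+C_5)-h\Lambda)\sigma_{n-1}\big).
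$$
This converges when $\nu<h\Lambda/(\Lambda+C_5)=h(1-3C_5\delta)$. A compact set carrying a probability measure of finite $\nu$-energy has Hausdorff dimension at least $\nu$. Every sufficiently small $\delta$ arises from some $\Lambda$, so the proof is complete.
\end{proof}

\section*{Consequences for the mixed Littlewood problem}

For a prime $P$ of $k[t]$, put $|N|_P=|P|^{-v_P(N)}$. For a prime ideal $\mathfrak{p}$ in case I, put $|N|_{\mathfrak{p}}=\#(\mc{O}/\mathfrak{p})^{-v_{\mathfrak{p}}(N)/2}$. These normalizations give the product formula with $|\cdot|$, so that $|N|_S\geq|N|^{-1}$ for nonzero $N\in\mc{O}$.

\begin{cor}\label{cor:two}
Let $k$ be a finite field of characteristic two and $S$ a nonempty finite set of primes of $k[t]$. For all sufficiently small $\delta>0$, the set of $z\in k((t^{-1}))$ with
$$
\inf_{N\in k[t]\setminus\{0\}}|N|\cdot\max\{|N|_S,|N|^{-\delta}\}\cdot\|Nz\|>0
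$$
has Hausdorff dimension at least $1/2-O(\delta)$.
\end{cor}

\begin{cor}\label{cor:imag}
Let $K$ be any imaginary quadratic field and $S$ a nonempty finite set of its inert or ramified primes. For all sufficiently small $\delta>0$, the set of $z\in\mbb{C}$ with
$$
\inf_{N\in\mc{O}\setminus\{0\}}|N|\cdot\max\{|N|_S,|N|^{-\delta}\}\cdot\|Nz\|>0
$$
has Hausdorff dimension at least $1-O(\delta)$.
\end{cor}

\begin{proof}[Proof of both corollaries]
Let $M$ be the product of the primes $\pi$ of $R$ lying below $S$. Each ideal $\pi\mc{O}$ is a prime in $S$ or the square of one. Assume $\delta\leq1/2$, and take $z$ from Theorem \ref{thm:main} with exponent $2\delta$.

Given $N\neq0$, choose $m\in\langle M\rangle$ of largest absolute value subject to $m\mid N$ and $|m|\leq|N|^\delta$. Put $q=N/m$, so that $|m|\leq|q|^{2\delta}$. If some $\pi$ divides $q$, then maximality gives $|m||M|>|N|^\delta$. If no $\pi$ divides $q$, then $|m||M|\geq|N|_S^{-1}$. In either case
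$$
|N|\cdot\max\{|N|_S,|N|^{-\delta}\}\cdot\|Nz\|\geq|M|^{-1}|q|\cdot\|qmz\|,
$$
and the right side is bounded away from zero.
\end{proof}

The constant in Theorem \ref{thm:main} is easy to compute. Over $\mbb{F}_2$ with $M=t^2$, we may take
$$
P=t+1,\quad U=t,\quad f(x)=x^2+(t^4+t^2+1)x+t^2.
$$
Then $\rho=64$, and the lower limit is at least $1/129$. Over $\mbb{Q}(i)$ with $M=2$, we may take $\ell=3$ and $f(x)=x^2+x-8$. Then $\rho=\sqrt{42}$, and the lower limit exceeds $1/14$.

Finally, some restriction on $m$ is necessary in case I as soon as two primes are involved. As for real numbers in \cite{EK}, this follows from Furstenberg's theorem \cite{Fu}: a nonempty closed subset of $\mbb{R}/\mbb{Z}$ that is invariant under two multiplicatively independent integers is either the whole circle or a finite set of torsion points.

\begin{prop}\label{prop:furst}
In case I, suppose that $M$ has two distinct prime factors. For every $z\in\mbb{C}$ there is a positive integer $q$ with $\inf_{m\in\langle M\rangle}\|qmz\|=0$. In particular, if $\#S\geq2$, the set in Corollary \ref{cor:imag} is empty for $\delta=1$.
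\end{prop}
\begin{proof}
Let $W$ be the closure of $\langle M\rangle z$ in $\mbb{C}/\mc{O}\cong(\mbb{R}/\mbb{Z})^2$. Its first projection contains a torsion point, so $n_1W$ meets $\{0\}\times\mbb{R}/\mbb{Z}$ for some $n_1\geq1$. This intersection is closed and invariant, so it also contains a torsion point. Hence $0\in n_1n_2W$ for some $n_2\geq1$, and we take $q=n_1n_2$. For the last statement, take $M$ as in the proof of the corollaries and note that $|N||N|_S\leq q$ when $N=qm$.
\end{proof}

\end{document}
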